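\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{H\"older-differentiability of Gibbs distribution functions with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff dimension of the set on which the distribution function of a Gibbs measure is not $\alpha$-H\"older-differentiable, for iterated function systems in $\R$ of conformal dimension $\delta<1$ whose pieces may overlap. One pressure formula holds for almost all translation parameters, simultaneously for all H\"older potentials, and also for several explicit classes of systems. For the natural measure on a self-similar set, the Darst--Falconer formula $\delta^2/\alpha$ holds precisely when there are no exact overlaps. A smooth example shows that for general potentials the formula can fail even if the limit set has dimension $\delta$.
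\end{abstract}

\maketitle

\section{Introduction}

Let $\FF=\{f_a:a\in A\}$ be a finite family of $C^{1+\epsilon}$ maps $f_a:X\to\Int X$ of a compact interval, with $0<|f_a'|<1$. We impose no separation condition, and the maps may reverse orientation. Let $\pi:A^\N\to X$ be the coding map, $\LL:=\pi(A^\N)$ the limit set, $\sigma$ the shift and $P$ the pressure. Put $\phi(\omega):=\log|f'_{\omega_1}(\pi\sigma\omega)|$, and define the conformal dimension $\delta$ by $P(\delta\phi)=0$. \emph{Throughout, $\LL$ is not a point and $\delta<1$.} Under the strong separation condition, $\delta<1$ is automatic.

Let $\psi$ be a H\"older-continuous function on $A^\N$ with $P(\psi)=0$, and let $\nu_\psi$ be its Gibbs measure. Write $\mu:=\pi\nu_\psi$ and $F(x):=\mu((-\infty,x])$. For $\alpha>0$ our object of study is
\[
\Lambda^\alpha_\psi:=\Big\{x\in\LL:\ \lim_{y\to x}\frac{|F(x)-F(y)|}{|x-y|^\alpha}\text{ does not exist in }[0,\infty]\Big\}.
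\]
A \emph{gap} is a bounded component of $\R\setminus\LL$, and an \emph{edge} is an endpoint of a gap. By Lemma \ref{edges}, the local dimension $d(y)$ of $\mu$ exists at every edge $y$ and takes at most two values there. Let $\kappa$ be the largest value taken. Define $T$ by $P(T(q)\phi+q\psi)=0$, and put
\begin{equation}\label{s}
s:=\max\Big\{0,\ \inf_{q\in\R}\max\{T(q)+\alpha q,\,-\kappa q\}\Big\},\qquad \alpha_\psi:=-T'(1)\le\delta .
\end{equation}
A system of similarities is \emph{exponentially separated} if, for some $c>0$ and infinitely many $n$, any distinct $u,v\in A^n$ satisfy $f_u'\ne f_v'$ or $|f_u(0)-f_v(0)|\ge c^n$. Here $f_u:=f_{u_1}\circ\dots\circ f_{u_n}$.

\medskip
\noindent\textbf{Main Theorem.} {\itshape For every $\FF$, every $\psi$ and every $\alpha\ge\alpha_\psi$ we have $\dim_H(\Lambda^\alpha_\psi)\le s$. Moreover,
\[
\dim_H(\Lambda^\alpha_\psi)=s
\]
in each of the following situations.
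\begin{itemize}
\item[(a)] $\FF$ satisfies the open set condition, and either all maps are increasing or the open set is an interval. Here $\psi$ and $\alpha>0$ are arbitrary.
\item[(b)] $f_a=g_a+t_a$, where $\|g_a'\|_\infty+\|g_b'\|_\infty<1$ for $a\ne b$, and $(t_a)\in\R^A$ lies outside a Lebesgue null set depending only on the $g_a$. Here $\psi$ and $\alpha\ge\alpha_\psi$ are arbitrary. For similarities the norm condition follows from $\delta<1$, and all $\alpha>0$ are allowed.
\item[(c)] $f_a(x)=\lambda x+t_a$ with $\lambda>0$ and distinct $t_a$, and the difference system $\{\lambda x+z:z\in\{t_a-t_b:a,b\in A\}\}$ is exponentially separated. Here $\psi$ and $\alpha>0$ are arbitrary.
\item[(d)] $\psi=\delta\phi$, the measure $\mu$ vanishes on all sets of dimension less than $\delta$, and the maps are all increasing or all similarities. Here $\alpha\ge\delta$ is arbitrary.
\end{itemize}}

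\medskip
\noindent\textbf{Remarks.}

\noindent\textbf{I.} Kesseb\"ohmer and Stratmann \cite{KS} treated increasing, strongly separated systems with $\alpha\phi<\psi<0$. Their hypothesis implies $\alpha>\alpha_\psi$. In their setting $\kappa=\max_{i=0,1}\psi(\underline i)/\phi(\underline i)$, where $\underline0,\underline1$ code the extreme points of $\LL$, and $s$ solves their equation. Troscheit \cite{T} dropped the condition $\alpha\phi<\psi$, keeping strong separation, and \eqref{s} is a rewriting of his expression. Feng and Miao \cite{FM} treated a class of self-similar measures under the open set condition. We know of no earlier formula for $\dim_H(\Lambda_\psi^\alpha)$ that applies to typical overlapping systems. For a concrete instance of (c), take the digits $0,1,3$ and $\lambda\in(1/4,1/3)$. The hypothesis holds for all $\lambda$ outside a set of dimension zero \cite{H}, while the open set condition fails for almost all $\lambda$ \cite{PSS}.

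\smallskip
\noindent\textbf{II.} As in \cite{F,KS}, the relevant points are those which are well approximated by edges. With overlaps, a gap of one cylinder may be filled by another, and a light cylinder may be hidden under a heavy one. The main work is to find enough true gaps with light edges. We then use mass transference, in the spirit of \cite{BV,BS,Dav}. In (b), all potentials are handled at once by an approximation argument of B\'ar\'any, Simon and \'Spiewak \cite{BSS}, who obtained the full multifractal spectrum of typical self-similar measures.

\smallskip
\noindent\textbf{III.} We single out one special case and one limitation.

\subsection*{\emph{The natural measure.}}
Darst \cite{D} found the value $\delta^2$ for the Cantor function, and Falconer \cite{F} found $\delta^2/\alpha$ for Ahlfors regular measures. For self-similar sets we obtain the exact range of validity of this law.

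\begin{cor}\label{natural}
Let $\FF$ consist of similarities and let $\alpha\ge\delta$. Then $\dim_H(\Lambda^\alpha_{\delta\phi})=\delta^2/\alpha$ if and only if $\FF$ has no exact overlaps, that is, $f_u\neq f_v$ for all words $u\ne v$.
\end{cor}

The `if' part uses the recent solution of the exact overlaps conjecture \cite{O} (see also \cite{KK}), in the following form: without exact overlaps, the natural measure vanishes on sets of dimension less than $\min\{1,\delta\}$. For exponentially separated systems this is Hochman's theorem \cite{H}. Nothing else below depends on \cite{O,KK}.

\subsection*{\emph{A counterexample.}}
One might expect that $\dim_H(\Lambda^\alpha_\psi)=s$ whenever the overlaps cause no loss of dimension. This is false, even for the exponents considered in \cite{KS}.

\begin{thm}\label{counter}
For every $\beta>0$ there are a system of six increasing $C^2$ maps with $\dim_H(\LL)=\delta<1$, a Bernoulli measure $\nu_\psi$, and an $\alpha$ with $\alpha\phi<\psi<0$, such that $\dim_H(\Lambda^\alpha_\psi)\le\beta$ and $s>1/7$.
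\end{thm}

We do not settle whether the formula holds for all $\psi$ for \emph{every} system of similarities without exact overlaps.

\section{Preliminaries}

\subsection{Thermodynamic formalism for overlapping systems}

We refer to \cite{B,Pe} for the standard facts used here. Gibbs measures are always invariant and come from H\"older potentials. Balls are closed. For a word $v$ put
\[
\LL_v:=f_v(\LL),\qquad r_v:=\diam\LL_v,\qquad p_v:=\nu_\psi([v]).
\]
Let $\CC_r$ be the set of words $v$ with $r_v\le r$ none of whose proper prefixes has this property. The corresponding cylinders partition $A^\N$, and $r_v\asymp r$ on $\CC_r$. Fix $\lambda_\pm\in(0,1)$ with $\lambda_-<|f_a'|<\lambda_+$ for all $a$. Bounded distortion and the Gibbs property give
\begin{equation}\label{basic}
|f_v(x)-f_v(y)|\asymp r_v|x-y|,\quad r_{uv}\asymp r_ur_v,\quad p_{uv}\asymp p_up_v,\quad \mu\asymp\sum_{v\in\CC}p_v\,f_v\mu ,
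\end{equation}
where $\CC$ is any finite partition into cylinders.

We measure the amount of overlap by
\[
N(x,r):=\#\{v\in\CC_r:\LL_v\cap B(x,r)\neq\emptyset\},
\]
and say that $\FF$ satisfies (S) if $\sup_xN(x,r)=r^{-o(1)}$ as $r\to0$.

For an invariant measure $m$ with entropy $h(m)$, put
\[
D(m):=\frac{h(m)}{-\int\phi\,dm},\qquad\gamma(m):=\frac{\int\psi\,dm}{\int\phi\,dm},\qquad\alpha_-:=\min_m\gamma(m).
\]
Then $T(q)=\max_m(D(m)-q\gamma(m))$. The maximum is attained at the Gibbs measure $m_q$ of $T(q)\phi+q\psi$, which satisfies $m_q([v])\asymp r_v^{T(q)}p_v^q$. The function $T$ is analytic, with $T'(q)=-\gamma(m_q)$. It is either strictly convex, or equal to $\delta(1-q)$, in which case $\alpha_-=\alpha_\psi=\delta$. In particular $\alpha_-\le\alpha_\psi\le\delta<1$.

\begin{prop}\label{var}
If $\alpha<\alpha_-$, then $s=0$. If $\alpha\ge\alpha_-$, then
\[
s=\sup\Big\{\frac{\kappa D(m)}{\kappa+\alpha-\gamma(m)}:\ m\text{ ergodic},\ \gamma(m)\le\alpha\Big\}.
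\]
For $\alpha>\alpha_-$ it suffices to use the measures $m_q$ with $\gamma(m_q)<\alpha$. For $\alpha=\alpha_-=\alpha_\psi$ it suffices to use $m_0$.
\end{prop}

\begin{proof}
Put $H(q):=T(q)+\alpha q$ and $G(q):=\max\{H(q),-\kappa q\}$. For $q\ge0$ we have
\[
q(\alpha-\alpha_-)\le H(q)\le\delta+q(\alpha-\alpha_-),
\]
which gives the first claim. If $\gamma(m)\le\alpha$, then
\[
(\kappa+\alpha-\gamma(m))\,G(q)\ge\kappa H(q)-(\alpha-\gamma(m))\kappa q\ge\kappa D(m).
\]
Hence $s$ is at least the supremum.

Let $\alpha>\alpha_-$. Then $G$ attains its minimum at some $q$. At this point $H(q)\ge-\kappa q$ and $H'(q)=\alpha-\gamma(m_q)\ge0$, and one of these is an equality. So both inequalities in the last display are equalities for $m=m_q$. If $\gamma(m_q)=\alpha$, then $T$ is strictly convex, and we use $m_{q'}$ with $q'\downarrow q$.

Let $\alpha=\alpha_-$. For $q\ge0$ we have $0\le s\le H(q)=D(m_q)-q(\gamma(m_q)-\alpha_-)$. By upper semicontinuity of entropy, a weak limit point $m$ of $m_q$ as $q\to\infty$ has $\gamma(m)=\alpha_-$ and $D(m)\ge s$. One of its ergodic components has the same two properties. Finally, if $\alpha_-=\alpha_\psi$, then $T$ is affine, so $\gamma(m_0)=\alpha$ and $D(m_0)=\delta=s$.
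\end{proof}

We shall use the following theorem of Shmerkin. It is \cite[Theorem 6.6]{Sh} in the limit $q\to\infty$.

\begin{thm}\label{shm}
Let $\zeta$ be the self-similar measure with weights $w_a>0$ of an exponentially separated system in $\R$ with ratios $\lambda_a$, of arbitrary conformal dimension. Then $\sup_x\zeta(B(x,r))\le r^{\beta-o(1)}$, where $\beta=\min\{1,\min_a\log w_a/\log|\lambda_a|\}$.
\end{thm}

Since
\begin{equation}\label{Nm0}
N(x,r)\,r^\delta\ll\pi m_0(B(x,2r)),
\end{equation}
exponential separation implies (S) when $\delta<1$. This was observed by Barral and Feng \cite{BF}.

\subsection{The Gibbs distribution function near a gap}

Put $z_0:=\min\LL$ and $z_1:=\max\LL$.

\begin{lem}
The measure $\mu$ has no atoms, and its local dimension $\kappa_i$ at $z_i$ exists and lies in $(0,\infty)$ for $i=0,1$.
\end{lem}

\begin{proof}
Choose words $u,u'$ of equal length with $\LL_u\cap\LL_{u'}=\emptyset$. For any $x$ and $v$, one of $\LL_{vu},\LL_{vu'}$ misses $x$. Hence $\sum\{p_v:|v|=n,\ x\in\LL_v\}$ decays exponentially in $n$, and there are no atoms.

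If $z_i\in\LL_v$, then $z_i=f_v(z_j)$ for some $j=j(v)$. The points $z_0,z_1$ have positive distance from those $\LL_a$, $a\in A$, which do not contain them. So if $z_i\in\LL_v\setminus\LL_{va}$, then $\dist(z_i,\LL_{va})\gg r_v$. Consequently, for some $c>0$, every $\LL_v$ with $v\in\CC_\rho$ which meets $B(z_i,c\rho)$ contains $z_i$. Put
\[
M_i(\rho):=\mu(B(z_i,\rho)),\qquad Z_i(\rho):=\sum\{p_v:v\in\CC_\rho,\ z_i\in\LL_v\}.
\]
Then $M_i(c\rho)\le Z_i(\rho)\le M_i(\rho)$. Extending each $v$ along a coding of $z_i$ shows that $Z_i(\rho/2)\asymp Z_i(\rho)$. Thus $M_i\asymp Z_i$, and $M_i$ is doubling and lies between two positive powers of $\rho$ for small $\rho$.

If $z_i=f_v(z_j)$ for some $v$, then $M_j\ll M_i$ by \eqref{basic}. Therefore, for $\rho'\le c$,
\[
M_i(\rho\rho')\ll\sum_{v\in\CC_\rho,\ z_i\in\LL_v}p_vM_{j(v)}(\rho')\ll M_i(\rho)M_i(\rho').
\]
By subadditivity, $\log M_i(\rho)/\log\rho$ converges.
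\end{proof}

Put $\kappa_*:=\max\{\kappa_0,\kappa_1\}$ if all maps are increasing, and $\kappa_*:=\min\{\kappa_0,\kappa_1\}$ otherwise.

\begin{lem}\label{edges}
At every edge $y$ the local dimension $d(y)$ exists and belongs to $\{\kappa_0,\kappa_1\}$. If all maps are increasing, it equals $\kappa_1$ at the left and $\kappa_0$ at the right endpoint of each gap, so that $\kappa=\kappa_*$. For $\epsilon>0$ and every gap of length greater than $r$, the following hold for $0<\rho\le r$, with constants independent of the gap, $r$ and $\rho$.
\begin{itemize}
\item[(i)] For each endpoint $y$ there is $v\in\CC_r$ with $y\in\LL_v$ and $\mu(B(y,\rho))\gg p_v(\rho/r)^{\kappa+\epsilon}$.
\item[(ii)] For at least one endpoint $y$ we have $\mu(B(y,\rho))\ll\mu(B(y,2r))(\rho/r)^{\kappa_*-\epsilon}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y$ be the left endpoint; the right one is treated symmetrically. Every $\LL_v$ with $v\in\CC_r$ which meets $B(y,r)$ lies in $[y-2r,y]$. Write $\max\LL_v=f_v(z_{i(v)})$. By \eqref{basic}, the contribution of $v$ to $\mu(B(y,\rho))$ is $\ll p_vM_{i(v)}(\rho/r)$. It is comparable to this quantity if $y\in\LL_v$, and otherwise it vanishes for small $\rho$. Hence $d(y)=\min\{\kappa_{i(v)}:y\in\LL_v\}$, and a minimizing $v$ gives (i). Summing the contributions gives (ii). For increasing maps we use here that $i(v)=1$ for all $v$ at the left endpoint, and $i(v)=0$ at the right one.
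\end{proof}

Write $Q(x,y):=|F(x)-F(y)|/|x-y|^\alpha$, and let $\underline Q(x)$ and $\overline Q(x)$ be its lower and upper limits as $y\to x$. Then $\Lambda^\alpha_\psi=\{x\in\LL:\underline Q(x)<\overline Q(x)\}$. Up to a factor $2$, $\overline Q(x)$ equals $\limsup_{r\to0}\mu(B(x,r))/r^\alpha$.

\begin{lem}\label{countable}
If $\alpha\ne1$, then $0<\underline Q(x)=\overline Q(x)<\infty$ for at most countably many $x$.
\end{lem}

\begin{proof}
Suppose not, and let $\epsilon>0$. Then there are $c,\rho>0$ and an infinite set $E\subset\LL$ such that $c\le Q(x,y)\le(1+\epsilon)c$ for $x\in E$ and $0<|x-y|\le\rho$. Take $x,x+h\in E$ with $0<h<\rho/2$. Splitting $F(x+2h)-F(x)$ at $x+h$ gives $(1+\epsilon)^{-1}\le2^{\alpha-1}\le1+\epsilon$. This is false for small $\epsilon$.
\end{proof}

\section{Proof of the Main Theorem}

We first prove the upper bound. We then give a general criterion for the lower bound, and verify it in the cases (a)--(d).

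\subsection{The upper bound}

For $\kappa'>\kappa$ put
\[
\ell_v:=r_v\min\{1,(r_v^\alpha/p_v)^{1/\kappa'}\}.
\]
For $C\in\N$ let $E_v(C)$ be the set of $x$ with $\dist(x,\LL_v)\le Cr_v$ for which either $r_v\le C\ell_v$, or $x$ is within $C\ell_v$ of an endpoint of a gap of length at least $r_v/C$. This set can be covered by $O_C(1)$ intervals of length $\ell_v$.

\begin{lem}\label{cover}
If $x\in\LL\setminus\{z_0,z_1\}$ and $\underline Q(x)<\infty$, then there is $C$ such that $x\in E_v(C)$ for infinitely many $v$.
\end{lem}

\begin{proof}
By symmetry, assume that $\mu([x,x+3r])\ll r^\alpha$ for arbitrarily small $r$. If $\LL$ meets $[x+r,x+2r]$, then $\LL_v\subset[x,x+3r]$ for some $v\in\CC_r$. In this case $p_v\ll r_v^\alpha$, and so $r_v\ll\ell_v$. Otherwise $y:=\max(\LL\cap[x,x+r])$ is the left endpoint of a gap of length greater than $r$. Lemma \ref{edges}(i) provides $v\in\CC_r$ with $y\in\LL_v$ and
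\[
p_v\big((y-x)/r\big)^{\kappa'}\ll\mu(B(y,y-x))=\mu([x,y])\ll r^\alpha .
\]
Since also $y-x\le r$, we get $y-x\ll\ell_v$.
\end{proof}

\begin{prop}\label{upper}
For all $\alpha>0$ and $q\le1$ we have
\[
\dim_H(\Lambda^\alpha_\psi)\le\max\{0,\,T(q)+\alpha q,\,-\kappa q\}.
\]
Under (S) this holds for all $q\in\R$.
\end{prop}

\begin{proof}
Let $\beta$ exceed the right hand side. If $q\le0$, choose $\kappa'>\kappa$ with $-q\le\beta/\kappa'$. Then
\[
\sum_v\ell_v^\beta\le\sum_vr_v^{\beta-\alpha q}p_v^q<\infty,
\]
because $\beta-\alpha q>T(q)$. As $\underline Q<\infty$ on $\Lambda^\alpha_\psi$, Lemma \ref{cover} gives $\dim_H(\Lambda^\alpha_\psi)\le\beta$.

Let $q>0$, and let $I$ run over the dyadic intervals of length $r=2^{-n}$. We have $\mu(I)\le\sum\{p_v:v\in\CC_r,\ \LL_v\cap I\ne\emptyset\}$, and each such $\LL_v$ meets at most three of the $I$. Hence
\[
\sum_I\mu(I)^q\ll\sup_xN(x,r)^{\max\{q-1,0\}}\sum_{v\in\CC_r}p_v^q\le r^{-T(q)-o(1)} .
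\]
So for fixed $c>0$, at most $r^{-T(q)-\alpha q-o(1)}$ of the $I$ satisfy $\mu(I)\ge cr^\alpha$. Every $x\in\Lambda^\alpha_\psi$ has $\overline Q(x)>0$. Thus, for some rational $c>0$ and infinitely many $n$, it lies within $r$ of such an $I$. Again $\dim_H(\Lambda^\alpha_\psi)\le\beta$.
\end{proof}

If $\alpha\ge\alpha_\psi$, then $T(q)+\alpha q$ is positive and non-decreasing for $q\ge1$, so the infimum in \eqref{s} may be restricted to $q\le1$. We have therefore shown that $\dim_H(\Lambda^\alpha_\psi)\le s$ for all $\alpha\ge\alpha_\psi$, and for all $\alpha>0$ under (S).

\subsection{The lower bound}

We need the following variant of the mass transference principle.

\begin{lem}\label{mtp}
Let $\zeta$ be a probability measure on $\LL$ with $\zeta(B(x,r))\ll r^D$, let $\theta\ge1$, and let $W_1,W_2,\ldots\subset\R$. Suppose that for every word $w$, every $k$ and $\zeta$-almost every $x$ there are arbitrarily small $r$ such that $B(f_w(x),r)\cap W_k$ contains a ball of radius $r^\theta$ centred in $\LL$. Then $\dim_H(\LL\cap\bigcap_kW_k)\ge D/\theta$.
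\end{lem}

\begin{proof}
Fix $0<\beta<D/\theta$. We construct nested finite generations of disjoint balls $B$ centred in $\LL$, with masses $\mathfrak m(B)\le|B|^\beta$. Generation $0$ is one ball of diameter $1$ and mass $1$.

Let $B$ belong to generation $k-1$. Choose $w$ such that $\LL_w$ lies in the middle half of $B$ and $r_w\asymp|B|$. Then $\zeta_B:=f_w\zeta$ satisfies $\zeta_B(J)\ll(|J|/|B|)^D$ for all intervals $J$, with a constant independent of $B$. By the hypothesis, inner regularity and Vitali's lemma, there are finitely many disjoint balls $B(x_j,2r_j)\subset B$, with radii as small as we like, such that:
\begin{itemize}
\item $\zeta_B(\bigcup_jB(x_j,6r_j))\ge1/2$;
\item $B(x_j,r_j)\cap W_k$ contains a ball $B_j$ of radius $r_j^\theta$ centred in $\LL$.
\end{itemize}
Partition this union into Borel sets $E_j\subset B(x_j,6r_j)$. Take the $B_j$ as the children of $B$, and divide $\mathfrak m(B)$ among them in proportion to $\zeta_B(E_j)$. Then
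\[
\mathfrak m(B_j)\le2\mathfrak m(B)\zeta_B(E_j)\ll(r_j/|B|)^D,
\]
so $\mathfrak m(B_j)\le|B_j|^\beta$ if the $r_j$ are small enough. In the limit we obtain a probability measure $\mathfrak m$ on $\LL\cap\bigcap_kW_k$.

Let $J$ be an interval with $\mathfrak m(J)>0$. Consider the first generation in which $J$ meets at least two balls, and let $B$ be their parent. If $|J|\ge|B|$, then $\mathfrak m(J)\le\mathfrak m(B)\le|J|^\beta$. Otherwise, note that each child $B_j$ meeting $J$ has $r_j\le|J|$, so $E_j$ lies within $7|J|$ of $J$. Hence $\mathfrak m(J)\ll|B|^\beta(|J|/|B|)^D\le|J|^\beta$. The mass distribution principle completes the proof.
\end{proof}

\begin{defn*}
Let $\gamma,\kappa'>0$. A point $x$ is \emph{$(\gamma,\kappa')$-approximable} if for every $\epsilon>0$ there are arbitrarily small $r$ for which $B(x,r/2)$ contains an endpoint $y$ of a gap of length at least $r^{1+\epsilon}$ with
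\[
\mu(B(y,\rho))\le r^{\gamma-\epsilon}(\rho/r)^{\kappa'-\epsilon}\quad\text{for all }0<\rho\le r^{1+\epsilon}.
\]
An ergodic measure $m$ is \emph{$\kappa'$-admissible} if, for $m$-almost every $\omega$, we have $N(\pi\omega,r)=r^{-o(1)}$ and all the points $f_w(\pi\omega)$ are $(\gamma(m),\kappa')$-approximable.
\end{defn*}

For a Gibbs measure $m$ it is enough to check the empty word $w$, because the image of $m$ under $\omega\mapsto w\omega$ is absolutely continuous with respect to $m$.

\begin{prop}\label{lower}
Let $m$ be $\kappa'$-admissible, and suppose that $\gamma(m)<\alpha$ or $\gamma(m)=\alpha\ne1$. Then
\[
\dim_H(\Lambda^\alpha_\psi)\ge\frac{\kappa'D(m)}{\kappa'+\alpha-\gamma(m)}.
\]
\end{prop}

\begin{proof}
We may assume $D(m)>0$. Write $\gamma=\gamma(m)$, and fix $0<D<D(m)$ and $\theta>1+(\alpha-\gamma)/\kappa'$. For almost every $\omega$,
\[
m([\omega|_n])=r_{\omega|_n}^{D(m)+o(1)},\qquad p_{\omega|_n}=r_{\omega|_n}^{\gamma+o(1)},\qquad N(\pi\omega,r)=r^{-o(1)}.
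\]
By Egorov's theorem, every set of positive measure has a subset $\Omega'$ of positive measure on which these estimates are uniform. The normalization $\zeta$ of $\pi(m|_{\Omega'})$ then satisfies $\zeta(B(x,r))\ll r^D$. Put $\Omega:=\{\omega:\overline Q(\pi\omega)=\infty\}$. If $\gamma<\alpha$, then $m(\Omega)=1$.

\emph{Case 1: $m(\Omega)>0$.} Take $\Omega'\subset\Omega$. Let $U_k$ be the set of $x$ with $Q(x,y)>k$ for some $y$ with $0<|x-y|<1/k$. Define $V_k$ in the same way with $Q(x,y)<1/k$. Both sets are open. For $\zeta$-almost every $x$ and every $w$, the point $x':=f_w(x)$ is $(\gamma,\kappa')$-approximable, and $\overline Q(x')=\infty$ by \eqref{basic}. Thus $B(x',r)\subset U_k$ for small $r$.

Take $r,y$ as in the definition, with $\epsilon<\theta-1$. Let $y'$ be the point of the closed gap at distance $r^{1+\epsilon}$ from $y$. For $\xi\in B(y,r^\theta)$ we have
\[
Q(\xi,y')\ll\frac{\mu(B(y,r^\theta))}{r^{(1+\epsilon)\alpha}}\le r^{\gamma-\epsilon+(\theta-1)(\kappa'-\epsilon)-(1+\epsilon)\alpha}.
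\]
The exponent is positive for small $\epsilon$. So $B(y,r^\theta)\subset B(x',r)\cap V_k$ when $r$ is small, and Lemma \ref{mtp} applies with $W_k=U_k\cap V_k$. On $\bigcap_kW_k$ we have $\underline Q=0$ and $\overline Q=\infty$. Hence $\dim_H(\Lambda^\alpha_\psi)\ge D/\theta$.

\emph{Case 2: $m(\Omega)=0$.} Then $\gamma=\alpha\ne1$, so $\psi-\alpha\phi$ has mean zero. By Atkinson's theorem \cite{A}, its Birkhoff sums almost surely return to $[-1,1]$ infinitely often. Hence $0<\overline Q(\pi\omega)<\infty$ almost surely. Lemma \ref{countable} gives $\zeta(\Lambda^\alpha_\psi)=1$, and so $\dim_H(\Lambda^\alpha_\psi)\ge D$.
\end{proof}

We have two ways of finding gaps. The first is by counting.

\begin{lem}\label{count}
If $x\in\LL$ satisfies $N(x,r)=r^{-o(1)}$ and $\mu(B(x,r))\le r^{\gamma-o(1)}$, then $x$ is $(\gamma,\kappa_*)$-approximable.
\end{lem}

\begin{proof}
Take $u\in\CC_{r/2}$ with $x\in\LL_u$. The convex hull $I$ of $\LL_u$ lies in $B(x,r/2)$ and has length $\asymp r$. For $\eta>0$, the set $\LL\cap I$ is covered by $\ll N(x,r)r^{-\eta\delta}$ sets $\LL_v$ with $v\in\CC_{r^{1+\eta}}$. Since $\delta<1$, this number is $o(r^{-\eta})$. So for small $r$ the interval $I$ contains a gap of length greater than $r^{1+\eta}$. By Lemma \ref{edges}(ii), one of its endpoints $y$ satisfies
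\[
\mu(B(y,\rho))\ll\mu(B(x,r))\,(\rho/r^{1+\eta})^{\kappa_*-\eta}\quad\text{for }\rho\le r^{1+\eta}.
\]
Now choose $\eta$ small in terms of $\epsilon$.
\end{proof}

The second way is to copy a fixed gap into an isolated cylinder. Put
\[
\Delta(\omega):=\dist\Big(\pi\omega,\bigcup_{a\neq\omega_1}\LL_a\Big).
\]
We say that $\FF$ has \emph{thin overlaps} if for every Gibbs measure $m$ there is $c>0$ with $m\{\Delta\le\rho\}\ll\rho^c$.

\begin{lem}\label{thin}
Suppose that $\FF$ has thin overlaps and that the edges with $d(y)=\kappa$ are dense in $\LL$. Then every Gibbs measure $m$ is $\kappa$-admissible.
\end{lem}

\begin{proof}
If $\tau$ first differs from $\omega$ at place $k+1\le n$, then by \eqref{basic}
\begin{equation}\label{split}
|\pi\tau-\pi\omega|\ll r_{\omega|_n}\quad\Longrightarrow\quad\Delta(\sigma^k\omega)\ll\lambda_+^{n-k}.
\end{equation}
By the Borel--Cantelli lemma, almost every $\omega$ satisfies $\Delta(\sigma^k\omega)\gg_\omega(k+1)^{-2/c}$ for all $k$. So if $\omega|_n\in\CC_r$, all words counted by $N(\pi\omega,r)$ share their first $n-O(\log n)$ letters with $\omega$. Thus $N(\pi\omega,r)\le n^{O(1)}=r^{-o(1)}$.

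Let $G_{n,L}$ be the set of $\omega$ such that $|\pi\tau-\pi\omega|\le4r_{\omega|_n}$ implies $\tau|_{n-L}=\omega|_{n-L}$. By \eqref{split}, its complement has measure $\ll\sum_{j>L}\lambda_+^{cj}$, uniformly in $n$. Hence for almost every $\omega$ there is $L$ such that $\omega\in G_{n,L}$ for infinitely many $n$.

For such $n$ put $x:=\pi\omega$, $u:=\omega|_{n-L}$ and $r:=2r_{\omega|_n}$, so that $r\asymp_Lr_u$. Inside $B(x,2r)$ we have $\LL=\LL_u$ and $\mu\asymp p_uf_u\mu$. Fix a finite set of edges of local dimension $\kappa$ which is sufficiently dense in $\LL$, depending only on $L$. Then $f_u$ maps one of them to a point $y\in B(x,r/2)$. This $y$ is an endpoint of a gap of length $\gg_Lr$, and
\[
\mu(B(y,\rho))\ll_{L,\epsilon}p_u(\rho/r)^{\kappa-\epsilon}\quad\text{for }\rho\le r.
\]
Since $p_u=r^{\gamma(m)+o(1)}$ almost surely, $x$ is $(\gamma(m),\kappa)$-approximable.
\end{proof}

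\subsection{The four cases}

We claim that it suffices to prove two statements: that all $m_q$ are $\kappa$-admissible, and that (S) holds in those cases where every $\alpha>0$ is allowed.

Indeed, the upper bound is then available in all cases. Propositions \ref{var} and \ref{lower} give the lower bound unless $\alpha=\alpha_-<\alpha_\psi$, and this value of $\alpha$ has to be considered only under (S). The inequality $\gamma\ge\alpha_-$ for periodic measures shows that $p_v\ll r_v^{\alpha_-}$ for all $v$. So (S) gives $\mu(B(x,r))\le r^{\alpha_--o(1)}$ for every $x$. By Lemma \ref{count}, every ergodic $m$ with $\gamma(m)=\alpha_-$ is $\kappa_*$-admissible. As $\alpha_-<1$, Proposition \ref{lower} yields $\dim_H(\Lambda_\psi^{\alpha_-})\ge D(m)$. The supremum of these numbers is $s$, which proves the claim.

\medskip
\noindent\emph{ad (a).} Let $O\subset X$ be a non-empty open set such that the $f_a(O)$ are disjoint subsets of $O$. The sets $f_v(O)$, $v\in\CC_r$, are disjoint. Each contains an interval of length $\asymp r$ at distance $\ll r$ from $\LL_v$. Hence $N$ is bounded and (S) holds. Also $\LL\subset\overline O$, so $f_u(O)\cap\LL_v=\emptyset$ for distinct $u,v$ of equal length.

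If the maps are increasing, every gap has an endpoint with $d(y)=\kappa$. These endpoints are dense in $\LL$, as $\LL$ is perfect and nowhere dense. If $O$ is an interval, it contains every edge $y$. Then each $f_w(y)$ is an edge with the same local dimension as $y$, and density follows again.

By \cite{PRSS}, the open set can be chosen to meet $\LL$, and hence to contain some $\LL_{w}$. If $\sigma^k\omega\in[w]$ for some $k\ge1$, then $f_{\omega_1}(O)$ contains a ball of radius $\asymp r_{\omega|_k}$ about $\pi\omega$. So $\Delta(\omega)\gg\lambda_-^k$. For a Gibbs measure the waiting time for $w$ has an exponential tail. Thus the overlaps are thin, and Lemma \ref{thin} applies.

\medskip
\noindent\emph{ad (b).} We indicate the parameter $t=(t_a)$ by a subscript. It suffices to work in a small cube $R$ about a parameter with $\delta<1$.

We recall the standard transversality estimate. Let $\lambda_a:=\|g_a'\|_\infty$, and let $\omega_1=a\ne b=\tau_1$. Define $e\in\R^A$ by $e_a=1-\lambda_a$, $e_b=\lambda_b-1$, with all other entries zero. The identity
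\[
\partial_e\pi_t(\xi)=e_{\xi_1}+g'_{\xi_1}(\pi_t\sigma\xi)\,\partial_e\pi_t(\sigma\xi),\qquad\xi\in A^\N,
\]
gives first $|\partial_e\pi_t|\le1$, and then $\partial_e(\pi_t\omega-\pi_t\tau)\ge2(1-\lambda_a-\lambda_b)>0$. Hence
\begin{equation}\label{trans}
\Leb\{t\in R:|\pi_t\omega-\pi_t\tau|\le\rho\}\ll\rho\quad\text{whenever }\omega_1\ne\tau_1 .
\end{equation}

The potential $\phi_t$ depends continuously on $t$. So if $R$ is small, there is $c>0$ with the following property. For each $\rho$ there is a partition $\mathcal P_\rho$ of $A^\N$ into $\ll\rho^{2c-1}$ cylinders of length $O(\log(1/\rho))$, whose images under every $\pi_t$, $t\in R$, have diameter at most $\rho$. Applying \eqref{trans} to one point of each cylinder gives
\begin{equation}\label{fub}
\Leb\{t\in R:\Delta_t(\omega)\le\rho\}\ll\rho^{2c},\quad\text{uniformly in }\omega .
\end{equation}
By Fubini's theorem and the Borel--Cantelli lemma, a fixed measure $m'$ satisfies $m'\{\Delta_t\le\rho\}\ll_t\rho^c$ for almost every $t$. Fix $t$ such that this holds for each of the countably many Gibbs measures $m'$ of locally constant, rational-valued potentials.

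Given any Gibbs measure $m$ and $\epsilon>0$, uniform approximation of its potential provides such an $m'$ with $m([v])\ll e^{\epsilon|v|}m'([v])$ for all $v$. A cylinder of $\mathcal P_\rho$ which meets $\{\Delta_t\le\rho\}$ is contained in $\{\Delta_t\le2\rho\}$. Hence $m\{\Delta_t\le\rho\}\ll\rho^{c-O(\epsilon)}$, and the overlaps are thin.

By \eqref{fub}, for almost every $t$ we have $\Delta_t>0$ at all eventually periodic sequences. Each of these is then the only coding of its image. Every $z_i$ is of the form $f_a(z_j)$, so $f_w(z_i)$ has an eventually periodic coding beginning with $w$. Near $f_w(z_i)$ we therefore have $\LL=\LL_w$ and $\mu\asymp p_wf_w\mu$. Unless it is $z_0$ or $z_1$, this point is an edge of local dimension $\kappa_i$. For each $i$ these edges are dense, so Lemma \ref{thin} applies.

Finally, let the maps be similarities. If $u\ne v$ in $A^n$ have $f_u'=f_v'$, then $f_u(0)-f_v(0)=\pi_t(u\tau)-\pi_t(v\tau)$ for any $\tau$. By \eqref{trans}, this has modulus less than $\eta^n$ on a set of $t$ of measure $\ll(\eta/\lambda_-)^n$. For small $\eta$ these bounds are summable over all $n,u,v$. So almost every system is exponentially separated, and hence satisfies (S).

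\medskip
\noindent\emph{ad (c).} The system $\FF$ is conjugate to a subsystem of the difference system. It is therefore exponentially separated and satisfies (S). Let $m$ be a Gibbs measure. We show that the neighbours of an $m$-typical word differ from it in few places.

Identify $a$ with $t_a$. For $z\in(A-A)^n$ let $\|z\|$ be the number of non-zero entries, and put
\[
w(z):=m\{\omega:\omega_j+z_j\in A\text{ for all }j\le n\}>0.
\]
Then $\sum_zw(z)=(\#A)^n$, and $w(zz')\le Cw(z)w(z')$ for a constant $C$. Each non-zero entry of $z$ forbids at least one letter, and the conditional probabilities of letters are bounded below. Hence $w(z)\le e^{-c\|z\|}$ for some $c>0$. As $\lambda\#A<1$, we may assume $e^c\lambda\#A\le1$.

Fix $L$, and give $z\in(A-A)^L$ the weight $\tilde w(z):=e^{c\|z\|}w(z)\le1$. The total weight $W$ is at most $\lambda^{-L}$. The $L$-th iterate of the difference system is exponentially separated. By Theorem \ref{shm}, its self-similar measure with weights $\tilde w/W$ gives mass at most $W^{-k}e^{o(k)}$ to intervals of length $O(\lambda^{kL})$. With $n=kL$ and any fixed $C_0$, this means that
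\[
\sum\Big\{\prod_{i=1}^k\tilde w(z^{(i)}):\ z=z^{(1)}\cdots z^{(k)},\ \Big|\sum_{j=1}^{n}z_j\lambda^{j-1}\Big|\le C_0\lambda^{n}\Big\}\le e^{o(k)} .
\]
Call $v\in A^n$ a neighbour of $\omega$ if $\dist(\pi\omega,\LL_v)\le\lambda^n$. For a suitable $C_0$, the word $z=v-\omega|_n$ then occurs in this sum. So the set of $\omega$ having a neighbour with $\|v-\omega|_n\|\ge\epsilon n$ has measure at most $C^ke^{-c\epsilon kL+o(k)}$. This is summable in $k$ if $L$ is large in terms of $\epsilon$.

Changing one letter of $v$ changes $\log p_v$ by a bounded amount. Using (S), we conclude that for almost every $\omega$ and all large $n\in L\N$,
\[
\mu(B(\pi\omega,\lambda^n))\le e^{O(\epsilon n)}p_{\omega|_n}.
\]
As $\epsilon$ is arbitrary, $\mu(B(\pi\omega,r))\le r^{\gamma(m)-o(1)}$ almost surely. Since $\kappa_*=\kappa$, Lemma \ref{count} shows that $m$ is $\kappa$-admissible.

\medskip
\noindent\emph{ad (d).} Here all $m_q$ equal $m_0$, and $\gamma(m_0)=\delta$. Let $0<\epsilon<\delta$, and consider the set of $x$ with $N(x,r)\ge r^{-\epsilon}$ for arbitrarily small $r$. By \eqref{Nm0}, the lower local dimension of $\mu$ on this set is at most $\delta-\epsilon$. Hence the set has dimension at most $\delta-\epsilon$, and its preimages under all $f_w$ are $\mu$-null. Since $\mu(B(x,r))\ll N(x,r)r^\delta$, Lemma \ref{count} shows that $m_0$ is $\kappa_*$-admissible.

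For increasing maps, $\kappa_*=\kappa$. For similarities there are no exact overlaps, because $\dim_H(\LL)=\delta$. A similarity sending $z_j$ to $z_i$ is determined by its ratio, and the words of $\CC_\rho$ have only $(\log(1/\rho))^{O(1)}$ different ratios. Hence $Z_i(\rho)=\rho^{\delta+o(1)}$, and $\kappa_0=\kappa_1=\kappa_*=\kappa=\delta$. This completes the proof of the Main Theorem. \qed

\begin{proof}[Proof of Corollary \ref{natural}]
Without exact overlaps, (d) applies by \cite{O}. We have just seen that $\kappa=\delta$, so $s=\delta^2/\alpha$ by Proposition \ref{var}.

Suppose that $f_u=f_v$ with $u\ne v$. Replacing $u,v$ by $uv,vu$, we may assume that both have length $n$. Merge them in the $n$-th iterate of $\FF$ and add their weights. This leaves $\mu$ and $\kappa$ unchanged, and $\kappa\le\delta$ since $\mu(B(x,r))\gg r^\delta$ on $\LL$. The new function $\tilde T$ satisfies $\tilde T(q)<\delta(1-q)$ for $q\le0$. At $q=-\delta/\alpha$ we thus have $\tilde T(q)+\alpha q<\delta^2/\alpha$ and $-\kappa q\le\delta^2/\alpha$. Proposition \ref{upper}, with a slightly larger $q$, gives $\dim_H(\Lambda^\alpha_{\delta\phi})<\delta^2/\alpha$.
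\end{proof}

\section{Proof of Theorem \ref{counter}}

The idea is to glue two maps along a set which carries the light words but is too small to affect $\dim_H(\LL)$.

Let $X=[0,1]$ and $A=\{0,\dots,5\}$. Let $\FF_0$ consist of the maps $x/100+t_a$, where $(t_a)=(0.1,\,0.9,\,0.5,\,0.5,\,0.3,\,0.7)$. Call the letters other than $2$ and $3$ \emph{heavy}. Let $Y$ be the compact set of sequences which, for every $n$, have at most $\eta n$ heavy letters among the first $n$. We fix $\eta>0$ so small that $Y$ has $\ll(5/2)^n$ prefixes of length $n$. All systems below are close to $\FF_0$, and we take $\lambda_\pm$ close to $1/100$.

\begin{lem}\label{glue}
Every $C^2$-neighbourhood of $\FF_0$ contains a system with $\dim_H(\LL)=\delta$ such that $f_2=f_3$ and $f_2'=f_3'$ on $\pi(Y)$.
\end{lem}

\begin{proof}
Call a system \emph{glued} if $f_2=f_3$ on a neighbourhood of $\pi(Y)$. The system $\FF_0$ is glued. The condition $\dim_H(\LL)>\delta-\epsilon$ is open. Indeed, $\delta$ is continuous, and $\dim_H(\LL)$ is approximated from below by strongly separated subsystems selected from $\CC_r$, which persist under perturbation. It therefore suffices to approximate any glued system near $\FF_0$ by glued systems with $\dim_H(\LL)>\delta-\epsilon$. Repeating this with $\epsilon\to0$ and rapidly decreasing perturbations then produces the required limit.

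Call $v$ \emph{bad} if $\LL_v\cap\pi(Y)\ne\emptyset$. By induction on $n$, an interval of length $\lambda_-^n/10$ meets at most $2^n$ sets $\LL_v$ with $|v|=n$. So there are $\ll(5\lambda_+/\lambda_-)^n$ bad words of length $n$. Since $\lambda_+^\delta$ is close to $1/6$, their total $m_0$-measure is $\ll0.9^n$.

Choose $u\in A^{n^2}$ and $w\in A^n$ independently according to $m_0$. The probability that $uw$ or $wu$ has a bad subword of length $n$ is $\ll n^20.9^n$. So for large $n$ there is a $w$ such that the set $\mathcal U$ of those $u$ for which this does not happen has measure at least $1/2$. Then
\[
\sum_{u\in\mathcal U}r_{uw}^{\delta-\epsilon/2}\gg\lambda_-^{n}\lambda_+^{-\epsilon n^2/2}\to\infty .
\]
Hence, for large $n$, the system $\{f_{uw}:u\in\mathcal U\}$ has conformal dimension $D>\delta-\epsilon/2$. Let $Z$ be the subshift of sequences without bad subwords of length $n$. It contains all concatenations of the words $uw$, so it carries a probability measure $m$ with $m([v])\ll r_v^D$. The compact sets $\pi(Z)$ and $\pi(Y)$ are disjoint.

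Let $\pi_t$ be the coding map of $\{f_a+t_a\}$, and fix $\delta-\epsilon/2<D'<D''<D$. If $R$ is a small cube about $0$, then \eqref{trans} gives
\[
\int_R\iint|\pi_t\omega-\pi_t\tau|^{-D'}\,dm(\omega)\,dm(\tau)\,dt\ll\sum_vm([v])^2r_v^{-D''}<\infty .
\]
Thus $\dim_H(\pi_t(Z))\ge D'$ for almost every $t\in R$.

Choose a smooth function $h$ equal to $0$ near $\pi(Y)$ and to $1$ near $\pi(Z)$. Consider the system consisting of $f_a+t_a$ for $a\neq3$, together with $f_3+t_2+(t_3-t_2)h$. For small $t$ it is glued, and its coding map agrees with $\pi_t$ on $Z$. Almost every sufficiently small $t$ gives the desired approximation.
\end{proof}

Take a system as in Lemma \ref{glue}. Give the letters $2$ and $3$ weight $p<1/10$, and each heavy letter weight $(1-2p)/4\in(1/5,1/4)$. Define $\alpha$ by $\lambda_+^\alpha=p$, so that $\alpha\phi<\psi<0$. The extreme points have the unique codings $\underline0$ and $\underline1$, which gives $1/4<\kappa<1$. If $j(v)$ is the number of heavy letters in $v$, then with $\kappa'=1$ we have
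\[
\ell_v\le\lambda_+^{|v|}(5p)^{j(v)}.
\]

For $v\in A^n$, call a place $k\le n$ \emph{free} if $v_{k+1}\cdots v_n\underline2\in Y$. If $k$ is not free, then some block starting at $k+1$ has more than a proportion $\eta$ of heavy letters. Selecting disjoint blocks of this kind from left to right shows that at most $j(v)/\eta$ places are not free.

Let $v^*$ arise from $v$ by changing $3$ to $2$ at all free places. By the gluing, $f_v$ and $f_{v^*}$ have the same value and the same derivative at $\pi(\underline2)$. Hence $\LL_v\cap\LL_{v^*}\ne\emptyset$, $r_v\asymp r_{v^*}$ and $p_v=p_{v^*}$. It follows that $E_v(C)\subset E_{v^*}(C')$, with $C'$ independent of $v$.

Once the heavy letters and their places are given, there are at most $2^{j(v)/\eta}$ possibilities for $v^*$. Summing over the distinct words $v^*$, and using $\lambda_+\le1/2$, we get
\[
\sum_{v^*}\ell_{v^*}^\beta\le\sum_n2^{-\beta n}\big(1+4\cdot2^{1/\eta}(5p)^\beta\big)^n .
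\]
This is finite if $p$ is small in terms of $\beta$ and $\eta$ alone. Lemma \ref{cover} then gives $\dim_H(\Lambda^\alpha_\psi)\le\beta$.

Finally, keep $p$ fixed and let $m$ be the uniform Bernoulli measure on $\{2,3\}^\N$. As the system tends to $\FF_0$ and $\lambda_+\to1/100$, we have $0\le\alpha-\gamma(m)\to0$ and $D(m)\to\log2/\log100>1/7$. By Proposition \ref{var}, $s>1/7$ for a system sufficiently close to $\FF_0$. \qed

\end{document}
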